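\documentclass[11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}
\newtheorem*{definition}{Definition}

\title{A short proof of the minimax rate in random coefficient regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Holzmann and Meister determined the minimax pointwise rate for the coefficient density in the linear random coefficient model with a polynomially decaying design density. We give short proofs of both halves of their result. The stochastic error of their estimator is controlled by one statistic, the sum of squared spacings, which obeys an elementary inequality. The lower bound comes from two densities whose data distributions coincide on an event of probability at least one half, so that no statistical distance has to be computed. We also show that for smoothness at most one the upper bound requires a moment condition on the kernel, which the original proof uses without stating it.
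\end{abstract}

\section{Introduction}

We observe i.i.d.\ pairs $(X_j,Y_j)$, $j=1,\ldots,n$, from the random coefficient model
\begin{equation}\label{eq:model}
Y_j \,=\, A_{0,j}+A_{1,j}X_j\,,
\end{equation}
where the latent vector $A_j=(A_{0,j},A_{1,j})$ is independent of $X_j$ and has a Lebesgue density $f_A$. The goal is to estimate $f_A$ at a point $a\in\R^2$ at which it has H\"older smoothness $\alpha$.

Nonparametric inference in (\ref{eq:model}) goes back to \cite{BH92}, and a Fourier estimator of $f_A$ appears in \cite{BFH96}. The difficulty of the problem depends on how often large regressors occur. Rates for Cauchy-type regressors are given in \cite{HKM10}, while \cite{GG19} treat regressors of limited variation and \cite{DMR21} study penalized likelihood. Holzmann and Meister \cite{HM20}, building on \cite{HHM17}, work with the following designs.

\begin{ass}[Design density]\label{ass:design}
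The $X_j$ have a density $f_X$, and there are $\beta>0$ and $0<c_X<C_X$ such that
\[
c_X(1+|x|)^{-\beta-2}\,\le\, f_X(x)\,\le\, C_X(1+|x|)^{-\beta-2}\,,\qquad x\in\R\,.
\]
\end{ass}

Their main result (Theorems 3.1 and 3.2 of \cite{HM20}, in the arXiv version, to which we refer throughout) identifies $n^{-2\alpha/((\alpha+2)(\beta+1))}$ as the minimax rate of the mean squared error when $\beta>1$. This note reproves it for the same estimator and the same function class. The further results of \cite{HM20} on uniform risk and adaptation are not considered here.

For the upper bound, \cite{HM20} split the conditional bias into several Fourier integrals. These call for separate estimates of squared spacings, cubed spacings, the two outermost design points and the probability of an empty sum. We integrate out the frequency first, which leaves a Riemann sum of a single Lipschitz function. If the two boundary gaps are counted as spacings, then variance, discretization error and boundary error are all governed by the sum of squared spacings, and the empty sum is no longer a special case. Riemann sums over random points are a familiar tool, see \cite{EZ98}, \cite{LS07} and \cite{HM24}, and so is the reduction to uniform spacings, see \cite{P65}. Our bound on the Lipschitz constant uses a substitution from \cite{HM20}.

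For the lower bound, \cite{HM20} perturb a rescaled product of Cauchy densities by a modulated Fej\'er kernel. They bound the conditional density of $Y_j$ from below, estimate a $\chi^2$-distance in the Fourier domain and pass to the Hellinger distance. Along the way they notice that the $\chi^2$-distance is zero unless $|X_j|$ is large. We keep their scaling and their modulation, and show that this observation alone proves the theorem, because with probability at least $1/2$ no regressor is that large. The Cauchy densities and all distance calculations can then be dropped.

Section \ref{sec:estimator} recalls the estimator. Section \ref{sec:bounds} states the risk bounds, including a necessary correction to the kernel assumption for $\alpha\le1$. Section \ref{sec:proofs} contains the proofs, followed by the two lemmas on which they rely. No result of \cite{HM20} is used.

As for notation, $\psi_A$ is the characteristic function of $A_1$, and $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean inner product and norm. We write $u_n\asymp v_n$ if $u_n/v_n$ stays between two positive constants. The letter $C$ stands for constants which may change from line to line and depend neither on $n$ nor on $f_A$.

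\section{The estimator}\label{sec:estimator}

Put $e(z)=(\cos z,\sin z)$, $Z_j=\arctan X_j$ and $U_j=Y_j\cos Z_j=\langle A_j,e(Z_j)\rangle$. By Assumption \ref{ass:design} the angles $Z_j$ have the density
\begin{equation}\label{eq:fZ}
f_Z(z)\,=\,f_X(\tan z)/\cos^2z\,\ge\,2^{-\beta-2}c_X\cos^\beta z\,,\qquad |z|<\pi/2\,.
\end{equation}

\begin{ass}[Kernel]\label{ass:kernel}
For some $\ell\in\N_0$, $w\in C^{\ell+1}(\R)$ is an even real function which vanishes outside $[-1,1]$, with $|w|\le1$, $w(0)=1$ and $w^{(k)}(0)=0$ for $1\le k\le\ell$.
\end{ass}

Given a bandwidth $h>0$, the function $w$ generates a kernel on $\R$ and a kernel on $\R^2$,
\[
K_h(u)=\frac1{(2\pi)^2}\int_\R w(ht)\,|t|\,e^{itu}\di t\,,\qquad
W(x)=\frac1{(2\pi)^2}\int_{\R^2}w(|b|)\,e^{i\langle b,x\rangle}\di b\,.
\]
Both are real and bounded, and $|K_h|\le h^{-2}$.

For a threshold $\delta\in(0,\pi/2)$ let $I=[-\pi/2+\delta,\pi/2-\delta]$. Denote by $z_1<\dots<z_N$, $N\ge0$, those $Z_j$ which fall into $I$, and by $u_1,\ldots,u_N$ the corresponding $U_j$. Let $z_0$ and $z_{N+1}$ be the left and right endpoints of $I$, and set
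\begin{equation}\label{eq:S}
\Delta_j=z_{j+1}-z_j\,,\qquad S=\sum_{j=0}^N\Delta_j^2\,.
\end{equation}
In this notation the Priestley--Chao type estimator of \cite{HM20} reads
\begin{equation}\label{eq:est}
\hat f_A(a;h,\delta)\,=\,\sum_{j=1}^{N-1}K_h\big(u_j-\langle a,e(z_j)\rangle\big)\,\Delta_j\,.
\end{equation}
It is a noisy Riemann sum of the function
\begin{equation}\label{eq:g}
g(z)\,=\,\E K_h\big(\langle A_1-a,e(z)\rangle\big)
\,=\,\frac1{(2\pi)^2}\int_\R w(ht)\,|t|\,e^{-it\langle a,e(z)\rangle}\,\psi_A\big(te(z)\big)\di t\,.
\end{equation}
By the substitution $b=te(z)$ and Fubini's theorem, the integral of $g$ is a smoothed version of $f_A(a)$,
\begin{equation}\label{eq:ftilde}
\tilde f_A(a;h)\,:=\int_{-\pi/2}^{\pi/2}g(z)\di z\,=\,h^{-2}\E W\Big(\frac{A_1-a}h\Big)\,=\int_{\R^2}W(x)f_A(a+hx)\di x\,.
\end{equation}

\section{Upper and lower risk bounds}\label{sec:bounds}

The function class is that of \cite{HM20}.

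\begin{definition}
Let $a\in\R^2$ and $\alpha,c_A,c_B,r_A,c_M>0$, and let $s$ be the largest integer strictly below $\alpha$. The class $\cF=\cF(a,\alpha,c_A,c_B,r_A,c_M)$ consists of the densities $f_A\le c_M$ on $\R^2$ with the following two properties. First, $f_A$ is $s$ times continuously differentiable on the open disc of radius $r_A$ around $a$, and each partial derivative $Df_A$ of order $s$ satisfies
\begin{equation}\label{eq:Hoelder}
|Df_A(a+x)-Df_A(a)|\,\le\,c_A|x|^{\alpha-s}\,,\qquad|x|<r_A\,.
\end{equation}
Second, $\psi_A$ has a weak gradient, and
\begin{equation}\label{eq:grad}
\int_\R m(b_0)\di b_0\,\le\,c_B\,,\qquad\text{where}\quad m(b_0)=\esssup_{b_1\in\R}|\nabla\psi_A(b_0,b_1)|\,.
\end{equation}
\end{definition}

\begin{thm}\label{T:up}
Let Assumption \ref{ass:design} hold with $\beta>1$ and Assumption \ref{ass:kernel} with $\ell\ge2s$. If $\alpha\le1$, suppose also that
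\begin{equation}\label{eq:moment}
\int_{\R^2}(1+|x|)^\alpha\,|W(x)|\di x\,<\,\infty\,,
\end{equation}
which is automatic when $\ell>\alpha$. Then, for $\delta\asymp n^{-\frac1{\beta+1}}$ and $h\asymp n^{-\frac1{(\alpha+2)(\beta+1)}}$,
\begin{equation}\label{eq:rate}
\sup_{f_A\in\cF}\E_{f_A}\big|\hat f_A(a;h,\delta)-f_A(a)\big|^2\,=\,\cO\big(n^{-\frac{2\alpha}{(\alpha+2)(\beta+1)}}\big)\,.
\end{equation}
\end{thm}

No estimator converges faster.

\begin{thm}\label{T:low}
Let Assumption \ref{ass:design} hold, let $c_B>2$, and let the other parameters of $\cF$ be arbitrary. Then every sequence of estimators $\hat f_n$ based on $(X_j,Y_j)$, $j=1,\ldots,n$, satisfies
\[
\liminf_{n\to\infty}\,n^{\frac{2\alpha}{(\alpha+2)(\beta+1)}}\,\sup_{f_A\in\cF}\E_{f_A}\big|\hat f_n(a)-f_A(a)\big|^2\,>\,0\,.
\]
\end{thm}

In \cite{HM20} this is shown for $a=0$, $\beta>1$ and sufficiently large $c_A$ and $c_B$. The constant $2$ cannot be lowered, since $\cF$ is empty for $c_B<2$. Indeed, for almost every $b_1$ the function $\psi_A(\cdot,b_1)$ has total variation at most $c_B$ and vanishes at $\pm\infty$. Hence $c_B\ge2|\psi_A(0,b_1)|$, which tends to $2$ as $b_1\to0$.

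\medskip

\textit{The case $\alpha\le1$.}\quad Condition (\ref{eq:moment}) is a restriction only if $\ell\le\alpha\le1$. It is not among the hypotheses of Theorem 3.1 in \cite{HM20}, but it is implicit in the proof given there, where the usual Taylor argument is applied to $W$. The next proposition shows that every kernel which it excludes is a counterexample to (\ref{eq:rate}). Thus Theorem \ref{T:up} covers exactly those pairs $(w,\alpha)$ for which the original statement is true. The proposition is not needed for either theorem, and the minimax rate is unaffected.

\begin{prop}\label{P:nec}
Let $\alpha\le1$ and $c_B>2$, and grant all hypotheses of Theorem \ref{T:up} except (\ref{eq:moment}). Then (\ref{eq:rate}) implies (\ref{eq:moment}).
\end{prop}

Such kernels exist. The function $w(t)=(1-t^2)_+^{5/4}$ satisfies Assumption \ref{ass:kernel} with $\ell=0$. Here $W(x)$ is a positive multiple of $|x|^{-9/4}J_{9/4}(|x|)$, and the Bessel functions satisfy $J_\nu(r)=(2/(\pi r))^{1/2}\cos(r-\nu\pi/2-\pi/4)+\cO(r^{-3/2})$ as $r\to\infty$; see \cite[Chapter IV]{SW71} for both facts. So (\ref{eq:moment}) fails for $3/4\le\alpha\le1$.

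\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:bounds}}

\begin{proof}[Proof of Theorem \ref{T:up}]
Write $\hat f=\hat f_A(a;h,\delta)$ and $\tilde f=\tilde f_A(a;h)$. Since $\delta\asymp h^{\alpha+2}$, we may take $n$ so large that $\delta\le h$.

We have $|g|\le h^{-2}$. Moreover $g$ is Lipschitz on $I$ with constant $Lh^{-2}/\delta$, where $L=|a|+2c_B$. To see this, suppose first that $\psi_A$ is smooth. As $\cos z\ge\delta/2$ on $I$, differentiation of (\ref{eq:g}) gives
\[
|g'(z)|\,\le\int_{|t|\le1/h}t^2\big(|a|+m(t\cos z)\big)\di t\,\le\,h^{-2}\Big(\frac{|a|}h+\frac{c_B}{\cos z}\Big)\,\le\,\frac{Lh^{-2}}\delta\,,\qquad z\in I\,.
\]
This uses only $|\psi_A|\le1$ and (\ref{eq:grad}). Both are preserved when $\psi_A$ is mollified, so the general case follows by dominated convergence in (\ref{eq:g}).

Given $Z_1,\ldots,Z_n$, the terms of (\ref{eq:est}) are independent and bounded by $h^{-2}\Delta_j$. Hence the conditional variance of $\hat f$ is at most $h^{-4}S$, and its conditional mean is $\sum_{j=1}^{N-1}g(z_j)\Delta_j$. The full Riemann sum over $0\le j\le N$ differs from $\int_Ig$ by at most $Lh^{-2}S/\delta$. Its terms with $j\in\{0,N\}$ are each bounded by $h^{-2}\sqrt S$, and $|\int_Ig-\tilde f|\le2\delta h^{-2}$. Therefore, whatever the value of $N\ge0$,
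\[
\E\big[|\hat f-\tilde f|^2\,\big|\,Z_1,\ldots,Z_n\big]
\,\le\,h^{-4}\Big\{S+\big(LS/\delta+2\sqrt S+2\delta\big)^2\Big\}
\,\le\,Ch^{-4}\big(\delta^2+S^2/\delta^2\big)\,,
\]
where we used $2S\le\delta^2+S^2/\delta^2$. By Lemma \ref{L:spacings} below, (\ref{eq:fZ}) and $\beta>1$,
\[
(\E S^2)^{1/2}\,\le\,\frac4n\int_I\frac{\di z}{f_Z(z)}\,\le\,\frac{C\delta^{1-\beta}}n\,\le\,C\delta^2\,.
\]
Consequently
\begin{equation}\label{eq:stoch}
\E|\hat f-\tilde f|^2\,\le\,Ch^{-4}\delta^2\,\le\,Ch^{2\alpha}\,.
\end{equation}
Together with the bias bound $|\tilde f-f_A(a)|\le Ch^\alpha$ of Lemma \ref{L:bias}, this is (\ref{eq:rate}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:low}]
We use Le Cam's two-point argument (see \cite[Chapter 2]{T09}) in its most elementary form. The Fej\'er density $\varphi(x)=(1-\cos x)/(\pi x^2)$ has the characteristic function $\Lambda(t)=(1-|t|)_+$. The non-negative functions $\varphi_\pm(x)=\varphi(x)(1\pm\cos2x)$ therefore have the Fourier transforms
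\[
\Lambda_\pm(t)=\Lambda(t)\pm\tfrac12\big(\Lambda(t-2)+\Lambda(t+2)\big)\,,
\]
which equal $\Lambda$ on $[-1,1]$. In particular $\varphi_\pm$ are densities. Let $h=n^{-1/((\alpha+2)(\beta+1))}$ and $\lambda=\kappa h^{\alpha+1}$, with a small constant $\kappa\in(0,1]$. We compare the following two densities, listed with their characteristic functions:
\[
f_\pm(a+x)=\kappa h^\alpha\,\varphi(\lambda x_0)\,\varphi_\pm(x_1/h)\,,\qquad
\psi_\pm(b)=e^{i\langle a,b\rangle}\,\Lambda(b_0/\lambda)\,\Lambda_\pm(hb_1)\,.
\]
Note that $f_-(a)=0$ and $f_+(a)=\kappa h^\alpha/(2\pi^2)$.

Both densities belong to $\cF$ for large $n$. Indeed, $\varphi$ and $\varphi_\pm$ are band-limited, so each of their derivatives is bounded. As $\lambda\le1/h$, the partial derivatives of $f_\pm$ of order $k\le s+1$ are bounded by $C\kappa h^{\alpha-k}$, with $C$ depending only on $\alpha$. The left side of (\ref{eq:Hoelder}) is thus at most $C\kappa h^{\alpha-s}\min(1,|x|/h)\le C\kappa|x|^{\alpha-s}$, so that (\ref{eq:Hoelder}) and $f_\pm\le c_M$ hold for small $\kappa$. Further, $\psi_\pm$ is Lipschitz with $|\nabla\psi_\pm(b)|\le(1/\lambda+|a|+h)\,\ind(|b_0|\le\lambda)$. The integral in (\ref{eq:grad}) is therefore at most $2+2\lambda(|a|+h)$, which tends to $2<c_B$.

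Given $X_j=x$, the response $Y_j$ has the characteristic function $t\mapsto\psi_\pm(t,tx)$. If
\[
|x|\,\le\,T:=(\lambda h)^{-1}=\kappa^{-1}n^{1/(\beta+1)}\,,
\]
this function does not depend on the sign, because it vanishes for $|t|>\lambda$, while $|htx|\le1$ for $|t|\le\lambda$. Hence the two distributions of the data coincide on the event $G=\{\max_j|X_j|\le T\}$. For small $\kappa$, Assumption \ref{ass:design} gives
\[
1-\Pb(G)\,\le\,2C_X\,n\,T^{-\beta-1}\,=\,2C_X\kappa^{\beta+1}\,\le\,1/2\,.
\]
We conclude that
\begin{align*}
\E_{f_+}\big|\hat f_n(a)-f_+(a)\big|^2+\E_{f_-}\big|\hat f_n(a)-f_-(a)\big|^2
&\,\ge\,\E_{f_+}\Big[\ind(G)\Big(\big|\hat f_n(a)-f_+(a)\big|^2+\big|\hat f_n(a)\big|^2\Big)\Big]\\
&\,\ge\,\frac{f_+(a)^2}4\,=\,\frac{\kappa^2h^{2\alpha}}{16\pi^4}\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:nec}]
The bias $B_h(f)=\int W(x)f(a+hx)\di x-f(a)$ is linear in $f$. Since (\ref{eq:stoch}) was derived without (\ref{eq:moment}), it follows from (\ref{eq:rate}) that $\sup_{f\in\cF}|B_h(f)|\le C_0h^\alpha$ for some $C_0$ and all large $n$.

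Fix $c_B'\in(2,c_B)$ and a continuous $f_0\in\cF(a,\alpha,c_A/2,c_B',r_A,c_M/2)$ with $f_0(a)>0$. The preceding proof supplies one. For $\phi\in C_c^\infty(\R^2)$ with $|\phi(x)|\le c_A|x|^\alpha/4$ put $q_h(a+x)=h^\alpha\phi(x/h)$. Then $q_h$ satisfies (\ref{eq:Hoelder}) with the constant $c_A/4$, it tends to zero uniformly, and its support shrinks to $a$. The gradient of its Fourier transform is bounded by $C_\phi h^{\alpha+2}(1+h|b_0|)^{-2}$ and so contributes $\cO(h^{\alpha+1})$ to (\ref{eq:grad}). Thus $\gamma_h(f_0+q_h)\in\cF$ for large $n$, with normalizing constants $\gamma_h\to1$. It follows that
\[
\Big|\int W\phi\,\Big|\,=\,h^{-\alpha}|B_h(q_h)|\,\le\,C_0/\gamma_h+C_0\,\longrightarrow\,2C_0\,.
\]
Taking the supremum over $\phi$ yields $\int|x|^\alpha|W(x)|\di x\le8C_0/c_A$. As $W$ is bounded, (\ref{eq:moment}) follows.
\end{proof}

\subsection{Spacings}

\begin{lem}\label{L:spacings}
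For any design density $f_Z$ which is positive on $I$, the statistic $S$ in (\ref{eq:S}) satisfies
\[
(\E S^2)^{1/2}\,\le\,\frac4n\int_I\frac{\di z}{f_Z(z)}\,.
\]
\end{lem}

\begin{proof}
For $z\in[z_j,z_{j+1})$ let $p(z)=\int_{z_j}^{z_{j+1}}f_Z$ be the mass of the gap containing $z$. By the Cauchy--Schwarz inequality on each gap,
\[
S\,\le\,\sum_{j=0}^N\Big(\int_{z_j}^{z_{j+1}}f_Z\Big)\Big(\int_{z_j}^{z_{j+1}}\frac1{f_Z}\Big)\,=\int_I\frac{p(z)}{f_Z(z)}\di z\,.
\]
Fix $z$ and $u\in(0,1)$. There are at most two open subintervals of $I$ with endpoint $z$ and mass $u/2$, and if $p(z)>u$ then one of them contains no design point. Hence $\Pb(p(z)>u)\le2(1-u/2)^n\le2e^{-nu/2}$, and $\E p(z)^2\le\int_0^\infty4ue^{-nu/2}\di u=16/n^2$. Now apply Minkowski's integral inequality.
\end{proof}

\subsection{Regularization bias}

For the bias, \cite{HM20} refer to the standard Taylor argument in \cite{M09}. We write it out, because the integrability of $W$ has to be checked and the single case $\ell=\alpha=2$ needs an additional step.

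\begin{lem}\label{L:bias}
Assumption \ref{ass:kernel} with $\ell>\alpha$ implies (\ref{eq:moment}). If $w$ is as in Theorem \ref{T:up}, then $|\tilde f_A(a;h)-f_A(a)|\le Ch^\alpha$ for all $f_A\in\cF$ and $h>0$.
\end{lem}

\begin{proof}
The partial derivatives of $w(|b|)-1$ of order $k\le\ell+1$ are $\cO(|b|^{\ell+1-k})$ as $b\to0$. They are also its weak derivatives, since almost every line parallel to an axis misses the origin. By Plancherel's theorem $(1+|x|)^{\ell+1}W\in L^2(\R^2)$, and by the Cauchy--Schwarz inequality $(1+|x|)^\gamma W$ is integrable for all $\gamma<\ell$. This proves the first claim. For $\alpha>1$ we have $\ell\ge2s\ge s+1\ge\alpha$, with equality throughout only if $\ell=\alpha=2$. So (\ref{eq:moment}) is available except in that case, and $(1+|x|)^sW$ is always integrable.

By Fourier inversion, $\int W(x)e^{-i\langle b,x\rangle}\di x=w(|b|)=1+\cO(|b|^{s+1})$. Thus $\int W=1$, and the moments of $W$ of orders $1,\ldots,s$ vanish. Let $P$ be the Taylor polynomial of degree $s$ of $f_A(a+\cdot)$ at $0$, and let $R=f_A(a+\cdot)-P$. Then (\ref{eq:ftilde}) gives
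\begin{equation}\label{eq:bias}
\tilde f_A(a;h)-f_A(a)\,=\int W(x)R(hx)\di x\,.
\end{equation}
By (\ref{eq:Hoelder}), $|R(x)|\le C|x|^\alpha$ for $|x|<r_A$. Since $f_A\le c_M$, we get $|P|\le C$ on this disc, which bounds the coefficients of $P$ uniformly over $\cF$. Hence $|R(x)|\le C|x|^s$ for $|x|\ge r_A/2$, and $|R(x)|\le C|x|^\alpha$ on all of $\R^2$. Under (\ref{eq:moment}) the second claim now follows from (\ref{eq:bias}).

It remains to treat $\ell=\alpha=2$, where we integrate by parts once. Let $R_0=\chi R$, with a smooth cutoff $\chi$ which equals $1$ for $|x|\le r_A/2$ and is supported in $\{|x|<r_A\}$. Then $R_0\in C^1_c(\R^2)$, $|R_0(x)|\le C|x|^2$ and $|\nabla R_0(x)|\le C|x|$. Replacing $R$ by $R_0$ changes (\ref{eq:bias}) by at most
\[
Ch\int_{|x|\ge r_A/(2h)}|x|\,|W(x)|\di x\,\le\,Ch\Big(\int_{|x|\ge r_A/(2h)}|x|^{-4}\di x\Big)^{1/2}\,\le\,Ch^2\,.
\]
Choose an even $w_0\in C_c^\infty(\R)$ which equals $1$ near $0$. Then $W=W_0+\operatorname{div}V$, where $W_0$ and $V$ are the inverse Fourier transforms of $w_0(|b|)$ and of $v(b)=-ib\,|b|^{-2}(w-w_0)(|b|)$. Here $W_0$ is a Schwartz function. The derivatives of $v$ of order $k\le3$ have compact support and are $\cO(|b|^{2-k})$, so they lie in $L^{3/2}$. The Fourier transform maps $L^{3/2}$ into $L^3$ (Hausdorff--Young), whence $(1+|x|)^3V\in L^3$. As $(1+|x|)^{-2}\in L^{3/2}$, H\"older's inequality shows that $|x|\,|V(x)|$ is integrable. Finally,
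\[
\Big|\int W(x)R_0(hx)\di x\Big|\,\le\int|W_0(x)|\,|R_0(hx)|\di x+h\int|V(x)|\,|(\nabla R_0)(hx)|\di x\,\le\,Ch^2\,.\qedhere
\]
\end{proof}

\end{document}
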